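\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\MIC}{MIC}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\HdR}{\mathrm{H}_{\mathrm{dR}}}
\newcommand{\pg}{\pi^{\mathrm{geom}}(X/S)}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
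\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}

\title[Universal extensions and Gauss--Manin connections]
{Universal extensions and the Tannakian description of Gauss--Manin connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a smooth projective family $X/S$ of curves of positive genus, with a
section, over a smooth affine curve in characteristic $0$. Hai, Bao and Bao
proved that its Gauss--Manin connections are computed by the cohomology of its
relative differential fundamental groups. We give a short proof. The main point
is that tensoring with the $n$-fold universal extension of $\cO_X$ kills the
second de Rham cohomology of every locally free relative connection of rank at
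most $n$. The proof needs no exact sequence of fundamental groups and no
comparison theorem on the fibers, and it treats all genera at once. It also
shows that the surface $X$ is de Rham $K(\pi,1)$, whether or not there is a
section.
\end{abstract}

\maketitle

\section{Introduction}\label{sect-intro}

A connected CW complex is a $K(\pi,1)$ precisely when the cohomology of every
local system on it equals the group cohomology of its monodromy representation.
This property has a de Rham analogue. Let $X$ be a smooth connected variety over
an algebraically closed field $k$ of characteristic $0$, and let $x\in X(k)$.
Vector bundles $\cV$ with flat connection on $X/k$ are the finite-dimensional
representations of an affine group scheme $\pi(X/k,x)$. One calls $X$
\emph{de Rham $K(\pi,1)$} if all the natural maps
\[
\rH^i(\pi(X/k,x),x^*\cV)\longrightarrow \HdR^i(X/k,\cV)
\]
are bijective. Esnault and Hai studied these maps in \cite{EH06}. Projective
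curves of positive genus have the property \cite{BHT25}, and so do abelian
varieties \cite{BN26}.

For a family $f:X\to S$, the relative de Rham cohomology of $\cV$ carries the
Gauss--Manin connection, and Esnault asked for a description of this connection
by group cohomology. The case where the base is the spectrum of a function field
is the subject of \cite{EH06}. Hai, Bao and Bao \cite{HBB26} answered the
question for families of curves over an affine curve, as follows.

A section $\eta$ of $f$ determines groupoid schemes $\Pi(X/k)$ and $\Pi(S/k)$,
and flat affine $S$-group schemes $\pi(X/S)$ and $\pg$. Their definitions are
recalled in Section~\ref{sect-groups}. Taking invariants is a left exact functor
\[
\Phi:\Rep(S:\Pi(X/k))\longrightarrow\Rep(S:\Pi(S/k)),\qquad
V\longmapsto \rH^0(\pg,V).
\]
For $V=\eta^*\cV$ there is a square of comparison maps
\begin{equation}\label{eq-square}
\vcenter{\xymatrix{
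\rH^i(\pg,V)\ar[r]^-{\gamma^i} & \rH^i(\pi(X/S),V)\ar[d]^{\delta^i}\\
\mathbf R^i\Phi(V)\ar[u]^{\alpha^i}\ar[r]_-{\beta^i} & \HdR^i(X/S,\cV).
}}
\end{equation}

\begin{theorem}[{cf.\ \cite[Theorem~1]{HBB26}}]\label{thm-main}
Let $S$ be a smooth affine curve over $k$, let $f:X\to S$ be a smooth projective
family of curves of genus $g\geq1$, and let $\eta$ be a section of $f$. The
following hold for every $i\geq0$.
\begin{enumerate}
\item If $\cV$ is a vector bundle with flat connection on $X/k$, the square
\eqref{eq-square} commutes and its four arrows are bijective.
\item For such $\cV$, the isomorphism $\delta^i\gamma^i$ carries the
Lyndon--Hochschild--Serre action of $\Pi(S/k)$ on $\rH^i(\pg,V)$ to the
Gauss--Manin connection on $\HdR^i(X/S,\cV)$.
\item The map $\gamma^i$ is bijective for every representation of $\pg$, and
$\delta^i$ is bijective for every representation of $\pi(X/S)$.
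\end{enumerate}
\end{theorem}

In \cite{HBB26}, part (3) is stated for finite representations of $\pg$. Our
purpose is to give a short proof of Theorem~\ref{thm-main}. The same method
gives the next result, which in \cite{HBB26} requires a section or a shrinking
of $S$.

\begin{proposition}\label{prop-surface}
The total space of any smooth projective family of curves of genus $g\geq 1$
over a smooth affine curve is de Rham $K(\pi,1)$.
\end{proposition}

The only earlier proof of the comparison that we know is the one in
\cite{HBB26}. It first identifies $\pg$ with the kernel of
$\Pi(X/k)\to\Pi(S/k)$, using the homotopy exact sequence of \cite{Zha14,dS15}.
It then develops induction for groupoid schemes in order to treat $\alpha^i$.
The maps $\gamma^i$ and $\delta^i$ are examined on the generic and closed fibers,
where \cite{BHT25} is applied. On the generic fiber, the case $g=1$ uses the
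commutativity of the fundamental group. The case $g\geq2$ uses infinitely many
simple connections, obtained from the \'etale fundamental group by a
transcendental argument.

We use none of these steps. Instead we embed each connection into another one in
which all its higher cohomology classes vanish. Write $\cV\subset\cV^+$ for a
universal extension, which kills $\HdR^1$, and put $\cU_0=\cO_X$ and
$\cU_{j+1}=\cU_j^+$. A count of generators shows that
$\cV\to\cV\otimes\cU_n$ kills $\HdR^2$ as soon as $n\geq\rk\cV$. It follows that,
for any relative subconnection $\cB\subset\cV$, the embedding
\[
\cV/\cB\;\hookrightarrow\;(\cV\otimes\cU_n)^+/(\cB\otimes\cU_n)
\]
kills cohomology in all positive degrees. This one formula applies to the three
categories of representations that occur in \eqref{eq-square}, and the theorem
follows from Grothendieck's effaceability criterion.

Several ingredients come from earlier work. The universal extension of an
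absolute connection is due to Esnault and Hai \cite[Theorem~4.2]{EH06}, and was
adapted to the present base in \cite[\S5.2]{HBB26}; we include its proof.
Iterated universal extensions go back to Nori \cite{No82}. In dual form they are
used for connections by Hadian \cite{Had11}, and for families over an affine
curve by Lazda \cite[\S1]{La15}. For $g=1$ the $\cU_n$ are, as relative
connections, dual to the logarithm sheaves of \cite{BL94}, whose cohomology is
well known. The idea of killing $\HdR^2$ by an embedding found through
Poincar\'e duality appears, over a field and with a different construction, in
\cite{BHT25} and \cite[\S5.4]{HBB26}. Our contribution is
Proposition~\ref{prop-key}, which holds over the base ring itself, and its use
in Theorem~\ref{thm-efface}.

\subsection{Outline of the paper}
\begin{enumerate}
\item Sections~\ref{sect-conn} and~\ref{sect-groups} collect standard facts on
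de Rham cohomology and define the objects in Theorem~\ref{thm-main}.
\item Section~\ref{sect-efface} contains the main argument.
\item Section~\ref{sect-compare} deduces Theorem~\ref{thm-main} and
Proposition~\ref{prop-surface}.
\item Appendix~\ref{app-exact} gives a brief derivation of the fundamental exact
sequence of \cite{HBB26}. Nothing else in the paper depends on it.
\end{enumerate}

\subsection{Notations and conventions}
\begin{enumerate}
\item The curve $S=\Spec R$ is connected, so $R$ is a Dedekind domain. The
morphism $f$ is as in Theorem~\ref{thm-main}, with geometrically connected
fibers. We write $\Omega=\Omega^1_{X/S}$.
\item Connections are flat and quasi-coherent. Those on $X/S$ are called
\emph{relative} and form the category $\MIC(X/S)$. Those on $X/k$ are called
\emph{absolute} and form $\MIC(X/k)$. A superscript $\circ$ selects the
connections that are locally free of finite rank.
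\item An absolute connection induces a relative one, its \emph{inflation}, which
we denote by the same letter.
\item For an $R$-module $N$, the sheaf $f^*N=\cO_X\otimes_RN$ has the relative
connection $d\otimes1$. A connection on $N$ makes it absolute.
\item We abbreviate $\HdR^i(X/S,\cM)$ to $\HdR^i(\cM)$.
\end{enumerate}

\section{Connections and their cohomology}\label{sect-conn}

General references for this section are \cite{Ka70} and \cite[\S23]{ABC20}.

\subsection{Relative de Rham cohomology}
The $R$-modules $\HdR^i(\cM)$ are the hypercohomology groups of
$\nabla:\cM\to\Omega\otimes\cM$. They are the derived functors of
$\HdR^0=\Hom_{\MIC(X/S)}(\cO_X,-)$, and they are finite when $\cM$ is coherent.
They commute with filtered colimits, with flat base change, and with tensoring
by a flat $R$-module. For locally free $\cV,\cW$ of finite rank we have
$\Ext^1(\cW,\cV)=\HdR^1(\cV\otimes\cW^\vee)$, and likewise on $X/k$.

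Quasi-coherent sheaves on $X$ have no cohomology in degrees above $1$. Hence
$\HdR^i=0$ for $i>2$, and the functor
\begin{equation}\label{eq-H2}
\HdR^2(\cM)=\Coker\bigl(\rH^1(X,\cM)\xrightarrow{\ \nabla\ }
\rH^1(X,\Omega\otimes\cM)\bigr)
\end{equation}
is right exact. We have $\HdR^0(\cO_X)=R$ and $\HdR^2(\cO_X)\cong R$. For
$\cV\in\MIC^\circ(X/S)$, the Riemann--Roch theorem gives
\begin{equation}\label{eq-RR}
\rk\HdR^1(\cV)=\rk\HdR^0(\cV)+\rk\HdR^2(\cV)+(2g-2)\rk\cV .
\end{equation}
Since $\HdR^2(\cV)$ can have torsion, we record Poincar\'e duality with
coefficients.

\begin{lem}[Poincar\'e duality]\label{lem-duality}
For $\cV\in\MIC^\circ(X/S)$ and a finite $R$-module $N$, there is an isomorphism,
natural in $\cV$,
\[
\Hom_R(\HdR^2(\cV),N)\cong\Hom_{\MIC(X/S)}(\cV,f^*N).
\]
\end{lem}

\begin{proof}
Let $\tr:\rH^1(X,\Omega\otimes_RN)\to N$ be the trace. Relative Serre duality
\cite[III.11]{Ha66} says that, for coherent $\cF$, the map
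$\psi\mapsto\tr\circ\rH^1(\psi)$ is a bijection
\[
\Hom_{\cO_X}(\cF,\Omega\otimes_RN)\longrightarrow\Hom_R(\rH^1(X,\cF),N).
\]
So each linear map $\lambda:\rH^1(X,\Omega\otimes\cV)\to N$ equals
$\tr\circ\rH^1(1\otimes\varphi)$ for a unique $\cO_X$-linear
$\varphi:\cV\to f^*N$. The map $\psi=(1\otimes\varphi)\circ\nabla-d\circ\varphi$
is $\cO_X$-linear. Exact forms have no residues, so $\tr\circ\rH^1(d)=0$, and
therefore $\lambda\circ\rH^1(\nabla)=\tr\circ\rH^1(\psi)$. Thus $\lambda$ factors
through \eqref{eq-H2} if and only if $\psi=0$, that is, if and only if $\varphi$
is horizontal.
\end{proof}

\subsection{Absolute connections}
For $\cV\in\MIC(X/k)$, the Gauss--Manin connection $\partial$ on $\HdR^i(\cV)$ is
the connecting map in the long exact sequence
\begin{equation}\label{eq-GM}
\cdots\to\Omega^1_{S/k}\otimes\HdR^{i-1}(\cV)\to\HdR^i(X/k,\cV)\to\HdR^i(\cV)
\xrightarrow{\ \partial\ }\Omega^1_{S/k}\otimes\HdR^i(\cV)\to\cdots,
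\end{equation}
which exists because $\dim S=1$. With these connections the $\HdR^i$ are the
derived functors of $\HdR^0:\MIC(X/k)\to\MIC(S/k)$. For $E\in\MIC^\circ(S/k)$,
the identification $\HdR^i(\cV\otimes f^*E)=\HdR^i(\cV)\otimes E$ is horizontal.
Finally, every coherent connection on $S/k$ or on $X/k$ is locally free.

\section{Tannakian groups and comparison maps}\label{sect-groups}

\subsection{The groups and groupoids}\label{sub-groups}
Let $\MIC^{\mathrm{se}}(X/S)$ be the full subcategory of $\MIC(X/S)$ formed by
the quotients of objects of $\MIC^\circ(X/S)$. Let $\MIC^{\mathrm{geom}}(X/S)$ be
the full subcategory formed by the subquotients of inflations of objects of
$\MIC^\circ(X/k)$. A coherent relative connection without $R$-torsion is locally
free \cite[Proposition~5.1.1]{DH18}. In particular $\MIC^\circ(X/S)$ is stable
under subobjects, so $\MIC^{\mathrm{se}}(X/S)$ is stable under subquotients and
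contains $\MIC^{\mathrm{geom}}(X/S)$.

The groups and groupoids of the introduction are defined by Tannakian duality
\cite{Sa72,DH18,De90}. The functor $\cV\mapsto V=\eta^*\cV$ gives exact tensor
equivalences
\begin{equation}\label{eq-tannaka}
\begin{aligned}
\MIC^\circ(X/k)&\cong\Rep^{\mathrm f}(S:\Pi(X/k)),\\
\MIC^{\mathrm{geom}}(X/S)&\cong\Rep^{\mathrm f}(\pg),\\
\MIC^{\mathrm{se}}(X/S)&\cong\Rep^{\mathrm f}(\pi(X/S)),
\end{aligned}
\end{equation}
where $\Rep^{\mathrm f}$ denotes representations in finite $R$-modules. Similarly
$\MIC^\circ(S/k)\cong\Rep^{\mathrm f}(S:\Pi(S/k))$. For a finite $R$-module $E$,
the relative connection $f^*E$ corresponds to the trivial representation on $E$.
Its subconnections are therefore the $f^*F$, with $F\subset E$ a submodule.

Every representation is the union of its finite subrepresentations. So if $\cC$
is one of the categories on the left of \eqref{eq-tannaka}, the corresponding
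category of all representations is the ind-category $\Ind\cC$, which has enough
injectives. We view its objects as connections that are filtered unions of
objects of $\cC$.

\subsection{Degree zero}\label{sub-zero}
Let $G$ be $\pi(X/S)$ or $\pg$, and let $V$ be a representation of $G$. The
subcategories above are full, so
\begin{equation}\label{eq-zero}
V^G=\Hom_{\MIC(X/S)}(\cO_X,\cV)=\HdR^0(\cV).
\end{equation}
Suppose that $\cV$ lies in $\Ind\MIC^\circ(X/k)$. The Gauss--Manin connection on
$\HdR^0(\cV)$ is the restriction of the connection of $\cV$. Hence
$f^*\HdR^0(\cV)\to\cV$ is a morphism of absolute connections, and its fiber along
$\eta$ is the inclusion $V^G\subset V$. So $V^G$ is stable under $\Pi(X/k)$,
which acts on it through $\Pi(S/k)$. This defines the functor $\Phi$ and
identifies it with $\HdR^0$, connection included.

An absolute morphism $f^*E\to\cV$ is the same as a horizontal map
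$E\to\HdR^0(\cV)$. Thus $\Phi$ is right adjoint to the exact functor $f^*$, and
so it preserves injectives. We obtain a Grothendieck spectral sequence
\begin{equation}\label{eq-LHS}
E_2^{p,q}=\rH^p(\Pi(S/k),\mathbf R^q\Phi(V))\Longrightarrow
\rH^{p+q}(\Pi(X/k),V).
\end{equation}

\subsection{The comparison maps}\label{sub-maps}
We use Grothendieck's criterion \cite[2.2.1]{Gr57} in the following form. Let
$(T^i)$ be a $\delta$-functor on an abelian category with enough injectives, and
suppose that $T^i$ vanishes on injectives for all $i>0$. Then $(T^i)$ is
\emph{universal}: for any $\delta$-functor $(U^i)$, each morphism $T^0\to U^0$
extends uniquely to a morphism of $\delta$-functors. In particular, a morphism
between universal $\delta$-functors is an isomorphism if it is one in degree $0$.

The source of each arrow in \eqref{eq-square} is a derived functor. By
definition, the arrow is the unique morphism of $\delta$-functors extending the
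identification \eqref{eq-zero}. Thus $\alpha^i$ and $\beta^i$ are defined on
$\Rep(S:\Pi(X/k))$, the map $\gamma^i$ on $\Rep(\pg)$, and $\delta^i$ on
$\Rep(\pi(X/S))$. By \S\ref{sub-zero}, $\beta$ is a morphism of
$\delta$-functors with values in $\MIC(S/k)$.

Once $\alpha^q$ is known to be bijective, we may replace $\mathbf R^q\Phi(V)$ by
$\rH^q(\pg,V)$ in \eqref{eq-LHS}. The result is the Lyndon--Hochschild--Serre
spectral sequence of \cite[\S4.4]{HBB26}. As in that paper, the action in
Theorem~\ref{thm-main}(2) is the one transported from $\mathbf R^i\Phi(V)$ by
$\alpha^i$.

\section{Effaceability of de Rham cohomology}\label{sect-efface}

\subsection{Cohomology in degree one}

\begin{lem}[{Universal extension, cf.\ \cite[Theorem~4.2]{EH06}}]\label{lem-univ}
For $\cV\in\MIC^\circ(X/S)$ there is an exact sequence of relative connections
\[
0\longrightarrow\cV\longrightarrow\cV^+\longrightarrow f^*E\longrightarrow0,
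\]
with $E$ finite projective, such that $\HdR^1(\cV)\to\HdR^1(\cV^+)$ is zero. If
$\cV$ is absolute, the sequence can be chosen in $\MIC^\circ(X/k)$, with
$E=(\HdR^1(\cV),\partial)$ and with the identity as its connecting map
$E\to\HdR^1(\cV)$.
\end{lem}

\begin{proof}
For $E$ finite projective we have
\[
\Ext^1_{\MIC(X/S)}(f^*E,\cV)=\HdR^1(\cV\otimes f^*E^\vee)=\Hom_R(E,\HdR^1(\cV)),
\]
and an extension corresponds to its connecting map. If this map is onto, then
$\HdR^1(\cV)\to\HdR^1(\cV^+)$ is zero. For the first claim, take any surjection
from a finite free module.

If $\cV$ is absolute, then $E=\HdR^1(\cV)$ carries a connection and so is
projective. The identity is a horizontal element of
$\Hom_R(E,E)=\HdR^1(\cV\otimes f^*E^\vee)$. By \eqref{eq-GM} it lifts to
$\HdR^1(X/k,\cV\otimes f^*E^\vee)=\Ext^1_{\MIC(X/k)}(f^*E,\cV)$.
\end{proof}

For an absolute connection we always choose $\cV^+$ in the second way.

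\subsection{Cohomology in degree two}\label{sub-two}
Define absolute connections by $\cU_{-1}=0$, $\cU_0=\cO_X$, and
$\cU_{j+1}=\cU_j^+$ for $j\geq0$. Then
\[
\cU_j/\cU_{j-1}=f^*E_j,\qquad\text{where } E_0=R
\text{ and } E_{j+1}=\HdR^1(\cU_j).
\]
For $j\geq0$, let $d_j:E_{j+1}\to\HdR^1(f^*E_j)=\HdR^1(\cO_X)\otimes E_j$ be the
connecting map of
\begin{equation}\label{eq-step}
0\longrightarrow f^*E_j\longrightarrow\cU_{j+1}/\cU_{j-1}\longrightarrow
f^*E_{j+1}\longrightarrow0.
\end{equation}

\begin{lem}\label{lem-tower}
For every $j\geq0$ we have $\rk E_j>j$, and $d_j$ is a split injection of
$R$-modules.
\end{lem}

\begin{proof}
The module $\HdR^0(\cU_j)$ contains $R$, and $\HdR^2(\cU_j)$ surjects onto
$\HdR^2(f^*E_j)\cong E_j$. Since $g\geq1$, formula \eqref{eq-RR} gives
$\rk E_{j+1}\geq1+\rk E_j$. This proves the first claim.

The sequence \eqref{eq-step} is the push-out of the universal extension of
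$\cU_j$ along the projection $\cU_j\to f^*E_j$. So $d_j$ is the map
$\HdR^1(\cU_j)\to\HdR^1(f^*E_j)$ induced by this projection. Its kernel is the
image of $\HdR^1(\cU_{j-1})$, which is zero by construction. Moreover $d_j$
respects the Gauss--Manin connections, so its cokernel carries a connection and
is projective.
\end{proof}

This lemma is the only place where the hypothesis $g\geq1$ enters.

\begin{prop}\label{prop-key}
Let $\cV\in\MIC^\circ(X/S)$ have rank at most $n$. Then the map
\[
u:\HdR^2(\cV)\longrightarrow\HdR^2(\cV\otimes\cU_n)
\]
induced by $\cO_X\subset\cU_n$ is zero.
\end{prop}

\begin{proof}
Suppose that $u\neq0$. Its target is a finite module over a Dedekind domain. So
there are a maximal ideal $\mathfrak m$, a quotient $A=R/\mathfrak m^e$, and a
linear map $\lambda:\HdR^2(\cV\otimes\cU_n)\to A$ with $\lambda u\neq0$. By
Lemma~\ref{lem-duality}, $\lambda$ corresponds to a morphism
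$\cV\otimes\cU_n\to f^*A$ that is nonzero on $\cV$. Equivalently, it corresponds
to a morphism of relative connections
\[
\varphi:\cU_n\longrightarrow\cV^\vee\otimes_RA
\qquad\text{with}\qquad\varphi|_{\cO_X}\neq0.
\]
Put $\cK_j=\cU_j\cap\ker\varphi$. By \S\ref{sub-groups}, the subconnection
$\cK_j/\cK_{j-1}$ of $f^*E_j$ equals $f^*F_j$ for a submodule $F_j\subset E_j$.

\smallskip
\noindent\textbf{Claim.} \emph{$F_j\subset\mathfrak mE_j$ for $0\leq j\leq n$.}

\noindent\emph{Verification.} The ideal $F_0$ contains $\mathfrak m^e$, and it is
proper because $\varphi|_{\cO_X}\neq0$. Hence $F_0\subset\mathfrak m$. Now assume
the claim for some $j<n$. The exact sequence
\[
0\longrightarrow f^*F_j\longrightarrow\cK_{j+1}/\cK_{j-1}\longrightarrow
f^*F_{j+1}\longrightarrow0
\]
maps into \eqref{eq-step}. By naturality of the connecting map,
\[
d_j(F_{j+1})\subset\HdR^1(\cO_X)\otimes F_j\subset
\mathfrak m\cdot\bigl(\HdR^1(\cO_X)\otimes E_j\bigr).
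\]
Applying a left inverse of $d_j$, we get $F_{j+1}\subset\mathfrak mE_{j+1}$.
\hfill$\triangleleft$

\smallskip
By the claim for $j=n$, the image $\cU_n/\cK_n$ of $\varphi$ surjects onto
$f^*(E_n/\mathfrak mE_n)$. Apply the exact functor $\eta^*$. We find that
$E_n/\mathfrak mE_n$ is a subquotient of $V^\vee\otimes_RA$, and hence of
$R_{\mathfrak m}^{\oplus n}$. As $R_{\mathfrak m}$ is a principal ideal domain,
every such subquotient is generated by $n$ elements. This contradicts
$\rk E_n>n$.
\end{proof}

\subsection{Cohomology in all positive degrees}

\begin{thm}\label{thm-efface}
Let $\cC$ be $\MIC^\circ(X/k)$, $\MIC^{\mathrm{geom}}(X/S)$ or
$\MIC^{\mathrm{se}}(X/S)$. Every object $\cM$ of $\cC$ admits a monomorphism
$\cM\to\cM'$ in $\cC$ such that $\HdR^i(\cM)\to\HdR^i(\cM')$ is zero for all
$i>0$.
\end{thm}

\begin{proof}
By the definition of $\cC$, the object $\cM$ embeds into a quotient $\cV/\cB$,
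where $\cV$ is locally free of finite rank. In the first two cases $\cV$ is
absolute, and in the first case $\cB=0$. We may assume that $\cM=\cV/\cB$. Put
$\cU=\cU_n$ with $n=\rk\cV$, and consider
\[
\cM\longrightarrow\cM\otimes\cU=(\cV\otimes\cU)/(\cB\otimes\cU)
\longrightarrow\cM':=(\cV\otimes\cU)^+/(\cB\otimes\cU).
\]
In each of the three cases, these objects and arrows belong to $\cC$. The first
arrow is injective because $\cU/\cO_X$ is locally free, and the second is an
inclusion. Both $\cB$ and $\cV$ are locally free of rank at most $n$, so
Proposition~\ref{prop-key} applies to them. Only the degrees $1$ and $2$ need
attention.

\emph{Degree $2$.} A class in $\HdR^2(\cM)$ lifts to $\HdR^2(\cV)$, and the lift
vanishes in $\HdR^2(\cV\otimes\cU)$. So the class already vanishes in
$\HdR^2(\cM\otimes\cU)$.

\emph{Degree $1$.} Let $c\in\HdR^1(\cM)$. Its boundary in $\HdR^2(\cB)$ vanishes
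in $\HdR^2(\cB\otimes\cU)$. So the image of $c$ in $\HdR^1(\cM\otimes\cU)$ lifts
to $\HdR^1(\cV\otimes\cU)$. By Lemma~\ref{lem-univ}, the lift vanishes in
$\HdR^1((\cV\otimes\cU)^+)$. Hence $c$ vanishes in $\HdR^1(\cM')$.
\end{proof}

\begin{cor}\label{cor-acyclic}
Let $\cC$ be as in Theorem~\ref{thm-efface}, and let $\cJ$ be an injective object
of $\Ind\cC$. Then $\HdR^i(\cJ)=0$ for all $i>0$.
\end{cor}

\begin{proof}
A class in $\HdR^i(\cJ)$ comes from a subobject $\cM\subset\cJ$ that lies in
$\cC$. Since $\cJ$ is injective, the inclusion factors through the monomorphism
$\cM\to\cM'$ of the theorem. So the class is zero.
\end{proof}

\section{Comparison with group cohomology}\label{sect-compare}

\subsection{Proof of Theorem~\ref{thm-main}}
By Corollary~\ref{cor-acyclic} and the criterion of \S\ref{sub-maps}, the
$\delta$-functor $V\mapsto\HdR^i(\cV)$ is universal on each of the categories
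\[
\Rep(S:\Pi(X/k)),\qquad\Rep(\pg),\qquad\Rep(\pi(X/S)).
\]
On these categories, respectively, $\beta$, $\delta\gamma$ and $\delta$ are
therefore morphisms between universal $\delta$-functors. They are bijective in
degree $0$, hence in every degree. It follows that $\gamma$ is bijective too.
This proves (3).

The morphisms of $\delta$-functors $\delta\gamma\alpha$ and $\beta$ agree in
degree $0$, and their source is universal. So they are equal. The square
\eqref{eq-square} thus commutes, and $\alpha^i=(\delta^i\gamma^i)^{-1}\beta^i$ is
bijective. This proves (1).

Finally, $\delta^i\gamma^i=\beta^i(\alpha^i)^{-1}$. By \S\ref{sub-maps}, the map
$\alpha^i$ is $\Pi(S/k)$-equivariant, and $\beta^i$ is horizontal for the
Gauss--Manin connection. This proves (2). \qed

\begin{rem}
Part (2) does not depend on how the action is constructed. Embed $V$ into an
injective representation $J$ of $\Pi(X/k)$. For $i>0$ we have
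$\rH^i(\pg,J)\cong\HdR^i(\cJ)=0$, so the connecting map
$\rH^{i-1}(\pg,J/V)\to\rH^i(\pg,V)$ is onto. By induction on $i$, there is only
one system of actions of $\Pi(S/k)$ that is the natural one in degree $0$ and
commutes with connecting maps.
\end{rem}

\subsection{An application to surfaces}
In this subsection we do not assume that $f$ has a section.

\begin{proof}[Proof of Proposition~\ref{prop-surface}]
Lemma~\ref{lem-univ} and the construction of the $\cU_j$ do not use a section.
Since $f$ is smooth, it acquires a section over some connected affine curve $S'$
that is \'etale over $S$. By flat base change, the $\cU_j$ pull back to iterated
universal extensions on $X_{S'}$. Let $\cV\in\MIC^\circ(X/k)$ have rank $n$. The
map $u$ of Proposition~\ref{prop-key} vanishes after base change to $S'$. Its
target is projective, so $u=0$. Hence $\cV\to(\cV\otimes\cU_n)^+$ kills $\HdR^i$
for all $i>0$, and Corollary~\ref{cor-acyclic} remains true for
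$\cC=\MIC^\circ(X/k)$.

Let $\cJ$ be injective in $\Ind\cC\cong\Rep(\pi(X/k,x))$. By \eqref{eq-GM} we get
$\HdR^i(X/k,\cJ)=0$ for $i\geq2$. A class in $\HdR^1(X/k,\cJ)$ comes from some
$\cV\subset\cJ$ in $\cC$, and it vanishes in the extension of $\cO_X$ by $\cV$
that it defines. The inclusion $\cV\subset\cJ$ factors through this extension, so
$\HdR^1(X/k,\cJ)=0$ as well. Thus $\HdR^i(X/k,-)$ is a universal
$\delta$-functor on $\Rep(\pi(X/k,x))$, and it agrees with group cohomology.
\end{proof}

\appendix

\section{The geometric group as a kernel}\label{app-exact}

The fundamental exact sequence of \cite[\S4.3]{HBB26} explains the name of the
spectral sequence \eqref{eq-LHS}. Although we did not need it, we show here that
it also has a short proof. Like \cite{HBB26}, which builds on \cite{DHdS18}, we
argue fiber by fiber from the theorem of Zhang and dos Santos \cite{Zha14,dS15}.
That theorem states that, for $s\in S(k)$ and $x=\eta(s)$, the sequence
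\begin{equation}\label{eq-HES}
\pi(X_s/k,x)\longrightarrow\pi(X/k,x)\longrightarrow\pi(S/k,s)\longrightarrow1
\end{equation}
is exact.

\subsection{The exact sequence}
Write $\Pi^\Delta$ for the restriction of a groupoid scheme $\Pi$ to the diagonal
of $S\times S$. It is the $S$-group scheme of tensor automorphisms of the fiber
functor.

\begin{prop}
The sequence
$1\to\pg\to\Pi(X/k)^\Delta\to\Pi(S/k)^\Delta\to1$ is exact.
\end{prop}

\begin{proof}
Put $G=\pg$, and let $L$ be the kernel of $\Pi(X/k)^\Delta\to\Pi(S/k)^\Delta$.
The section $\eta$ splits this homomorphism, so
$\Pi(X/k)^\Delta\cong L\times_S\Pi(S/k)^\Delta$ as schemes. The group $G$ acts
trivially on connections pulled back from $S$, so it maps to $L$. It suffices to
show that $\rho:\cO(L)\to\cO(G)$ is bijective. We make three observations.

(a) Under conjugation, $\cO(\Pi(X/k)^\Delta)$ is a representation of $\Pi(X/k)$;
see \cite[6.1]{De89}. It is therefore a union of finite projective submodules
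with flat quotients. So its localization at a maximal ideal $\mathfrak m$ is
$\mathfrak m$-adically separated. The splitting embeds $\cO(L)$ into this module,
so the same holds for $\cO(L)$.

(b) Let $K$ be the fraction field of $R$. Every finite-dimensional representation
of $G_K$ has a $G$-stable lattice, so it is a subquotient of a representation
restricted from $L_K$. By \cite[Proposition~2.21(b)]{DM82}, this means that
$G_K\to L_K$ is a closed immersion. Hence $\Coker\rho$ is a torsion module.

(c) Let $s$ be the point defined by $\mathfrak m$. The finite representations of
$G_s$ are the objects of $\MIC^{\mathrm{geom}}(X/S)$ killed by $\mathfrak m$, and
these are connections on $X_s$. So $\pi(X_s/k,x)\to L_s$ factors through $G_s$.
This homomorphism is faithfully flat by \eqref{eq-HES}. Hence $\rho$ is injective
modulo $\mathfrak m$.

Now localize at $\mathfrak m$ and choose a uniformizer $t$. Suppose that
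$\rho(a)=tb$. Then $a=ta'$ by (c), and $\rho(a')=b$ because $G$ is flat. It
follows that $\ker\rho$ is $t$-divisible and that $\Coker\rho$ is torsion free.
By (a) and (b), both are zero.
\end{proof}

\end{document}
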